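# Capacity of Causal and Strictly Causal Gaussian Relay Channels Below the Cut-Set Bound

Claude

*Autonomous unpublished manuscript*

### Abstract

This paper concerns Gaussian relay channels whose relay is causal (no delay) or strictly causal (one sample of delay). Baik and Chung derived cut-set bounds for networks with both kinds of relay, and showed that amplify-and-forward (AF) meets them once the power of a causal relay passes a threshold. We give two upper bounds that are tight in regimes where the cut-set bounds are not. For the causal relay, their threshold is exactly the power at which the capacity saturates, but AF remains optimal below it. If the signal-to-noise ratio (SNR) of the direct link is at least 4 and at least twice that of the source–relay link, AF achieves the capacity at *every* relay power. For the strictly causal relay, i.e., the classical non-degraded Gaussian relay channel, decode-and-forward (DF) achieves the capacity on an explicit set of channel gains with nonempty interior.

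## I. Introduction

The relay channel is due to van der Meulen [1], and the cut-set bound and DF to Cover and El Gamal [2]. In [3], El Gamal, Hassanpour, and Mammen allowed the relay to use its current or future observations. In [4], Baik and Chung proved two cut-set bounds for networks that mix causal and strictly causal relays. They also found the capacity of the causal Gaussian relay channel above a threshold on the relay's power, removing a hypothesis of [3]. Kramer [5] later subsumed these bounds in a cut-set bound over code functions. The noncausal relay was studied further in [6].

For strictly causal relays, the cut-set bound has since been improved by geometry [7], reverse hypercontractivity [8], auxiliary receivers and variables [9]–[11], and dependence balance [12]. In particular, it is loose for the Gaussian relay channel whenever all gains are nonzero [9], [10]. A general capacity formula proposed in [13] was refuted in [14]. For the single-antenna Gaussian channel with independent noises and nonzero gains, we know of no earlier capacity result with a strictly causal relay, nor with a causal relay below the threshold of [4].

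We obtain capacity results in both cases. The main one rests on a new converse for causal relays, which allows arbitrary nonlinear relaying and even unlimited lookahead. It combines the auxiliary receivers of Gohari and Nair [9] with a monotone path argument in the tradition of [15], [16]. The new ingredient is a path on which all terms involving the relay's unknown function cancel. For strictly causal relays, we start from the expansion in [9], [10] and eliminate its auxiliary variable. That bound is not smaller than the bound of [10]; what is new is its explicit form and the fact that DF attains it.

Section II gives the model. Section III states the two bounds and compares them with the cut-set bounds. Section IV derives the capacity results, and Section V lists what remains open.

## II. Model

Node 1 sends a message to node 3 through relay node 2 over the channel

$$Y_2=h_{21}X_1+Z_2,\qquad Y_3=h_{31}X_1+h_{32}X_2+Z_3. \tag{1}$$

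The noises are independent $\mathcal{CN}(0,1)$, and node $k$ has expected average power at most $P_k$. The symbol $X_{2i}$ is a function of $Y_2^{i-1}$ for a strictly causal relay, of $Y_2^i$ for a causal relay, and of $Y_2^n$ for a noncausal relay. Logarithms are natural. We assume $S_{jk}=|h_{jk}|^2P_k>0$ and put $a=\sqrt{S_{21}}$ and $b=\sqrt{S_{31}}$.

After rotating phases and rescaling, $n$ uses of (1) become the real channel

$$Y=aX+Z,\qquad D=bX+W+N \tag{2}$$

in dimension $m=2n$. Here $Z$ is standard normal and independent of $X$, and $N$ is standard normal and independent of $(X,Z,W)$. For random vectors we write $\langle A,B\rangle=\frac1m\mathbb E[A^TB]$ and $\|A\|^2=\langle A,A\rangle$. The power constraints are $\|X\|^2\le1$ and $\|W\|^2\le S_{32}$. For every type of relay, $X\to Y\to W$ is a Markov chain.

For an amplification factor $f>0$, define

$$\nu=1+f^2,\quad g=b+af,\quad \epsilon=a-bf,\quad V_2=1+a^2,\quad V_3=\nu+g^2,\quad \gamma=\frac{g^2}{\nu}.$$

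Then $a\nu=fg+\epsilon$ and $\gamma=a^2+b^2-\epsilon^2/\nu$. AF relaying, $W=fY$, uses power $f^2V_2$ and achieves $\log(1+\gamma)$. The single-antenna result of [4] is that the causal capacity equals $\log(1+S_{21}+S_{31})$ if $f=a/b$ is affordable, i.e., if

$$S_{32}\ge S_{21}(1+S_{21})/S_{31}. \tag{3}$$

## III. Main Results

### A. Causal relays

For $0<f<a/b$ and $1\le c\le a\nu/(fg)$, let

$$\delta=\frac{b(a\nu-cfg)}{fV_3},\qquad \Gamma=\delta+\frac{(ab+c\epsilon/g-f\delta)(c-1+\delta)}{fV_2}.$$

We have $0\le f\delta<\epsilon/g$ and $c-1+\delta>0$, so $\Gamma>0$. Call $f$ *admissible* if, for some such $c$,

$$\gamma-a^2\ \ge\ \sqrt{\frac{2fg\epsilon(\gamma+c)}{\nu^2}+\frac{\delta^4}{\Gamma^2}}. \tag{4}$$

The largest $c$ gives $\delta=0$. Hence $f$ is admissible whenever

$$\gamma>a^2\quad\text{and}\quad \nu^2(\gamma-a^2)^2\ge2\epsilon(a\nu+fg\gamma). \tag{5}$$

Finally, let

$$\lambda_2=\frac{g\epsilon}{f\nu V_2V_3},\qquad \lambda_1=\frac{g^2}{V_3}-a^2f^2\lambda_2 .$$

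These are the derivatives of the AF rate with respect to the normalized relay and source powers. Both are positive, since $g>af$ and $0<a\epsilon<\nu V_2$.

*Theorem 1:* If $R$ is achievable with a causal or noncausal relay, then for every admissible $f$,

$$R\le\log(1+\gamma)+\lambda_2\,(S_{32}-f^2V_2). \tag{6}$$

*Proof:* See Appendix A. ∎

The bound extends to any number of relays.

*Corollary 1:* Consider a single-antenna Gaussian network with independent unit noises, a source that only transmits, a destination that only receives, and causal and strictly causal relays linked arbitrarily as in [4]. Theorem 1 holds with $S_{21}$ equal to the sum of the source–relay SNRs and $\sqrt{S_{32}}$ equal to the sum of the square roots of the relay–destination SNRs.

*Proof:* By induction over time and over the order of the causal relays, all relay inputs are functions of the relay observations with the inter-relay signals removed. These observations are equivalent to their maximal-ratio combination $Y$ together with noise independent of $(X,Y)$. So the total relay signal $W$ at the destination satisfies $X\to Y\to W$, and the triangle inequality bounds $\|W\|$. Appendix A uses nothing else. ∎

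### B. Strictly causal relays

Here the nodes may have several antennas, so the gains in (1) are matrices $\mathbf H_{jk}$ and the noises are $\mathcal{CN}(\mathbf 0,\mathbf I)$.

*Theorem 2:* Suppose $\mathbf H_{31}^\dagger\mathbf H_{31}\preceq\mu\,\mathbf H_{21}^\dagger\mathbf H_{21}$ with $0<\mu<1$. If $R$ is achievable with a strictly causal relay, then

$$R\le(1-\mu)\,I(X_1;Y_2|X_2)+\mu\,I(X_1,X_2;Y_3) \tag{7}$$

for some jointly Gaussian $(X_1,X_2)$ satisfying the power constraints.

*Proof:* See Appendix B. ∎

### C. Comparison with the cut-set bounds

In (7), the cut-set term $I(X_1;Y_2,Y_3|X_2)$ has been replaced by the DF term $I(X_1;Y_2|X_2)$. For the causal relay, the tighter of the two bounds in [4], which for this channel is also that of [3] and [5], is

$$\sup\ \min\{I(X_1;Y_2,Y_3|U),\ I(X_1,U;Y_3)\}, \tag{8}$$

where the supremum is over the law of $(U,X_1)$ and the map $x_2(u,y_2)$.

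*Proposition 1:* If $S_{32}=f^2V_2$ with $0<f<a/b$, then (8) is strictly larger than $\log(1+\gamma)$. Thus (6) is strictly tighter than (8) when this $f$ is admissible.

*Proof:* In the normalization (2), take independent standard Gaussians $U,X'$, a number $\rho\in(0,1)$, and

$$X=\rho U+\sqrt{1-\rho^2}X',\quad W=f'(Y-a\rho U)+\ell U,\quad f'^2(V_2-a^2\rho^2)+\ell^2=S_{32}. \tag{9}$$

The first term of (8) is $\log(1+(a^2+b^2)(1-\rho^2))$, which exceeds $\log(1+\gamma)$ for small $\rho$. The second is $\log(1+\gamma')$, where

$$\gamma'=\frac{(b\rho+\ell)^2+(b+af')^2(1-\rho^2)}{1+f'^2}.$$

At $(f',\ell)=(f,af\rho)$ we have $\gamma'=\gamma$, and along the power constraint $d\gamma'/df'=-2(g/a+f\gamma)/\nu<0$. A slightly smaller $f'$ therefore gives $\gamma'>\gamma$. ∎

## IV. Examples

### A. Causal Gaussian relay channel

In this subsection, $f=\sqrt{S_{32}/(1+S_{21})}$. Condition (3) is $f\ge a/b$, so only $f<a/b$ remains.

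*Theorem 3:* If $f<a/b$ is admissible, the capacity with a causal or noncausal relay is

$$C=\log\left(1+\frac{(\sqrt{S_{31}}+f\sqrt{S_{21}})^2}{1+f^2}\right). \tag{10}$$

In particular, (10) holds

1. for every $f<a/b$, if $S_{31}\ge2S_{21}$ and $(S_{31}-S_{21})^2\ge2S_{21}$;
2. for all $f<a/b$ sufficiently close to $a/b$, for any $S_{21}$ and $S_{31}$;
3. for all sufficiently small $f$, if $S_{31}>S_{21}$.

*Proof:*

**Achievability.** Use a Gaussian codebook and $W=fY$.

**Converse.** Apply (6) with this $f$. It remains to check admissibility in the three cases.

1) Put $q=a^2/b^2\le\frac12$, $x=af/b\in(0,q)$, and $\theta=1-x/q\le1-2x$. Then $\nu(\gamma-a^2)=b^2(1-q+2x)>0$, and (5) reads

$$b^4(1-q+2x)^2\ge2a^2\theta\nu+2b^4x\theta(1+x)^3/\nu .$$

Since $\nu\le1+x$, the first term on the right is at most $2a^2\le b^4(1-q)^2$. Since $(1-2x)(1+x)^2\le1$, the second is at most $2b^4x(1+x)\le4b^4x(1-q+x)$. These two bounds add up to the left side.

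2) As $f\to a/b$, we have $\epsilon\to0$ and $\gamma-a^2\to b^2$, so (5) holds.

3) Fix $c>\max\{1,V_2/(b^2-a^2)\}$ and let $f\to0$. Then $f\delta\to ab/(1+b^2)$ and $\lim f^2\Gamma\ge ca^2/(V_2(1+b^2))$. The right side of (4) therefore has limit at most $V_2/c$, while the left side tends to $b^2-a^2$. ∎

Case 1 includes all channels with $S_{31}\ge\max\{4,2S_{21}\}$. Together with [4], it determines their capacity at every relay power.

*Corollary 2:* The capacity with a causal or noncausal relay equals $\log(1+S_{21}+S_{31})$ if and only if (3) holds.

*Proof:* The rate $\log(1+S_{21}+S_{31})$ is an upper bound, obtained by giving $Y_2^n$ to the destination, and AF attains it under (3). Just below the threshold, case 2 gives a smaller capacity because $\epsilon>0$. The capacity is nondecreasing in $S_{32}$. ∎

Some hypothesis is needed in Theorem 3.

*Proposition 2:* For $f<a/b$, the causal capacity exceeds (10) if

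$$\gamma<a^2\qquad\text{or}\qquad\log(1+\gamma)-\frac{\gamma}{1+\gamma}<f^2\lambda_2 . \tag{11}$$

*Proof:* Regard $U$ in (9) as the input of a strictly causal relay, as in [3]. DF then achieves $\log(1+\min\{a^2(1-\rho^2),\gamma'\})$, which can be made larger than (10) if $\gamma<a^2$. Next, use AF for a fraction $p$ of the time, with both powers divided by $p$. The derivative of the rate at $p=1$ is $\log(1+\gamma)-\lambda_1-\lambda_2f^2V_2$. This is negative under the second condition. ∎

The sufficient condition (4) meets (11) in two limits.

The first is small relay power. There AF is optimal if $S_{31}>S_{21}$ and suboptimal if $S_{31}<S_{21}$.

The second is low SNR. Let $a/b\to0$ with $\sigma=bf/a\in(0,1)$ and $S_{31}^2/S_{21}$ fixed. Then $b\to0$, $\gamma\sim b^2$, and $f^2\lambda_2\sim fg\epsilon\sim\sigma(1-\sigma)a^2$. For fixed $c\in(1,1/\sigma)$, we have $\delta=O(b^2)$, and $\Gamma$ is bounded away from zero. Taking $c$ near 1, we conclude that AF is eventually optimal if

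$$S_{31}^2/S_{21}>2\sigma(1-\sigma),$$

and eventually suboptimal if the inequality is reversed.

### B. Strictly causal Gaussian relay channel

*Theorem 4:* Suppose $r=S_{31}/S_{21}<1$ and

$$\frac{S_{32}}{S_{21}}\le\frac{(1-r)^3}{(1-r)^3+r}. \tag{12}$$

Then the capacity of (1) with a strictly causal relay is $\log(1+S_{21}(1-\rho_*^2))$, where $\rho_*\in(0,1)$ solves

$$S_{21}(1-\rho_*^2)=S_{31}+S_{32}+2\rho_*\sqrt{S_{31}S_{32}}. \tag{13}$$

*Proof:* Equation (13) is $\psi(\rho_*)=a^2-b^2$, where $\psi(\rho)=a^2\rho^2+2b\sqrt{S_{32}}\,\rho+S_{32}$ is increasing on $[0,\infty)$ and $\psi(1)>a^2$. For $\rho_0=\frac{r}{1-r}\,b\sqrt{S_{32}}/a^2$, we get

$$\psi(\rho_0)=S_{32}\,\frac{(1-r)^3+r}{(1-r)^2}\le a^2(1-r)$$

by (12). So $\rho_*$ exists and $\rho_*\ge\rho_0$. Gaussian inputs at full power with correlation $\rho$ give the two mutual informations in (7) the values

$$R_1(\rho)=\log(1+a^2(1-\rho^2)),\qquad R_2(\rho)=\log\big(1+b^2+S_{32}+2\rho b\sqrt{S_{32}}\big).$$

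**Achievability.** DF [2] achieves $R_1(\rho_*)=R_2(\rho_*)$.

**Converse.** Define $\mu$ by $\mu/(1-\mu)=a^2\rho_*/(b\sqrt{S_{32}})$. Since $\rho_*\ge\rho_0$, we have $\mu\ge r$, so Theorem 2 gives $R\le\max_{0\le\rho\le1}[(1-\mu)R_1(\rho)+\mu R_2(\rho)]$. This function is concave, and by the choice of $\mu$ it is stationary at $\rho_*$. ∎

For example, put the relay on the segment from the source to the destination, with $P_1=P_2$ and path-loss exponent 2. Then (12) holds at every SNR if the relay lies within the first 45% of the segment.

## V. Conclusion

We determined the capacity of causal and strictly causal Gaussian relay channels in regimes where it lies strictly below the cut-set bound, and showed that the threshold of Baik and Chung is exact. The capacity for all parameters remains open. For the causal relay, AF is not always optimal, and we have located the boundary of its optimality only in the two limits above. Our bounds are specific to Gaussian networks, and they do not cover the two-way channel of [4], where the sources receive feedback.

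## Appendix A: Proof of Theorem 1

We use two known facts about random vectors with finite second moments. In both, $N$ is an independent standard normal vector.

**(F1)** [17], [18]. If the matrix $H_t$ is continuously differentiable, then $2\frac d{dt}I(A;H_tA+N)=\mathbb E[\tilde A^T\frac d{dt}(H_t^TH_t)\tilde A]$, where $\tilde A=A-\mathbb E[A|H_tA+N]$.

**(F2)** [15]. If $W^\circ=W-\mathbb E[W|\Omega,W+\sqrt\tau N]$, then

$$\tfrac2mI(W;W+\sqrt\tau N\,|\,\Omega)\ge-\log(1-\|W^\circ\|^2/\tau),$$

with equality when $m=1$ and $(W,\Omega)$ is jointly Gaussian. This is Stam's inequality between entropy power and Fisher information, averaged over $\Omega$ by Jensen's inequality. The average Fisher information is $m(\tau-\|W^\circ\|^2)/\tau^2$.

By Fano's inequality and $\lambda_1,\lambda_2>0$, it suffices to show that

$$\tfrac2mI(X;D)\le B:=\log(1+\gamma)+\lambda_1(\|X\|^2-1)+\lambda_2(\|W\|^2-f^2V_2) \tag{14}$$

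whenever $X\to Y\to W$ is a Markov chain in (2) with finite second moments.

**Auxiliary receivers.** Fix $c$ satisfying (4). Put

$$G=g+c\nu/g,\qquad t_1=g/\nu,\qquad \xi(t)=Gt-a^2-c,\qquad \alpha(t)=a-ft .$$

Dots denote derivatives in $t$. Let $v$ solve the linear equation

$$f\alpha t^2\dot v=\xi+a^2v,\qquad v(t_1)=1, \tag{15}$$

and set

$$\eta=\frac{\xi+a^2v}{t^2},\quad \beta=\alpha v,\quad \tau=\eta-f^2v,\quad k=t\tau-f\beta,\quad \phi=\frac{\alpha\eta}{fG}.$$

At $t_1$, we have $\xi=\gamma-a^2$, $\alpha=\beta=\epsilon/\nu$, $\eta=\nu$, $\tau=1$, and $k=b$. By Lemma 1 below, there is $t_0<t_1$ such that $v$ increases from 0 to 1 on $[t_0,t_1]$. Write $\xi_0,\tau_0,\phi_0$ for the values at $t_0$, and $\phi_1=\phi(t_1)$. Then

$$\tau_0=\frac{\xi_0}{t_0^2},\qquad k(t_0)=t_0\tau_0,\qquad \frac{\phi_0}{\tau_0}=\frac{a/f-t_0}{G},\qquad \phi_1=\frac{\epsilon}{fG}.$$

With a fresh standard normal vector $Z'$, define

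$$Y_t=\sqrt{1-v}\,Y+\sqrt v\,Z',\qquad D_t=kX+W+\sqrt\tau N,$$

$$J(t)=\tfrac2mI(X;Y_t,D_t),\qquad K(t)=\tfrac2mI(W;D_t|X,Y_t).$$

The left side of (14) is $J(t_1)$.

**Linearization at AF.** Let $\Sigma=(\|X\|^2,\langle X,W\rangle,\langle Z,W\rangle,\|W\|^2)$, and let $\Sigma^*$ be its value for $\|X\|^2=1$ and $W=fY$. For scalar, centered, jointly Gaussian $(X,Z,W)$ with moments $\Sigma$, not necessarily Markov, $J$ and $K$ are given by

$$J+K=\log\|Y_t\|^2+\log\frac{\operatorname{Var}(D_t|Y_t)}\tau,\qquad K=\log\frac{\operatorname{Var}(D_t|X,Y_t)}\tau. \tag{16}$$

These are smooth functions of $t\in[t_0,t_1]$ and of $\Sigma$ near $\Sigma^*$. Let $\bar J(t)$ and $\bar K(t)$ be their first-order Taylor polynomials at $\Sigma^*$, evaluated at the actual $\Sigma$. Concretely, the logarithm of a conditional variance whose value at $\Sigma^*$ is $s^2$ is replaced by $\log s^2-1+\|\text{residual}\|^2/s^2$. The residual is formed with the regression coefficients of $\Sigma^*$.

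Let $\Phi=J-\bar J-\phi(K-\bar K)$ and $J_0=\frac2mI(X;Y,\sqrt{\xi_0}X+N)$. Then

$$(1+\phi_1)\big(J(t_1)-\bar J(t_1)\big)\overset{(a)}\le\Phi(t_1)\overset{(b)}\le\lim_{t\downarrow t_0}\Phi(t)\overset{(c)}\le J_0-\bar J(t_0)+\phi_0\bar K(t_0). \tag{17}$$

Here $(a)$ holds because $J+K\le\log\|D\|^2\le\bar J+\bar K$ at $t_1$, and $(b)$ is Lemma 2 below. Step $(c)$ uses $K\ge0$ and

$$I(X;Y_t,D_t)\le I(X;Y,W,D_t)=I(X;Y,kX+\sqrt\tau N),$$

where the equality follows from $X\to Y\to W$.

**The end $t_1$.** Put $\Delta=W-fY$ and $X^\perp=X-aY/V_2$. Then $D=gX+fZ+\Delta+N$, and

$$\begin{aligned}\bar J(t_1)&=\log(1+\gamma)+\frac{\|D\|^2}{V_3}-\frac{\|D-gX\|^2}{\nu}\\&=\log(1+\gamma)+\frac{g^2}{V_3}(\|X\|^2-1)+\frac{g}{\nu V_3}\Big(2\langle\nu X-fgZ,\Delta\rangle-g\|\Delta\|^2\Big).\end{aligned}$$

Let $T=\nu+afg=V_3-bg$ and $\kappa=(1+\phi_1)gT/(\nu V_3)$. We substitute

$$\nu X-fgZ=TX^\perp+\frac{\epsilon}{V_2}Y,\qquad 2f\langle Y,\Delta\rangle=\|W\|^2-f^2\|Y\|^2-\|\Delta\|^2,$$

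together with $\|Y\|^2=1+a^2\|X\|^2$ and $\epsilon+fgV_2=aT$. This gives

$$(1+\phi_1)\big(\bar J(t_1)-B\big)=2\kappa\langle X^\perp,\Delta\rangle-\frac{a\kappa}{fV_2}\|\Delta\|^2. \tag{18}$$

**The end $t_0$.** Put $V_0=V_2+\xi_0$, and for real $s$ let

$$Q(s)=\log V_0-2+\frac{\|Y\|^2}{V_2}+\frac{V_2}{V_0}\left(1+\frac{\|\xi_0X^\perp+s\Delta\|^2}{\xi_0}\right).$$

By (16), $\bar K(t_0)=\|\Delta\|^2/\tau_0$ and $\bar J(t_0)+\bar K(t_0)=Q(t_0)$. The Markov chain gives

$$h(\sqrt{\xi_0}X+N|Y)=h(\sqrt{\xi_0}X+N|Y,W)\le h\left(\frac{\xi_0X^\perp+s\Delta}{\sqrt{\xi_0}}+N\right).$$

The Gaussian entropy bound and the concavity of the logarithm now show that $J_0\le Q(s)$ for every $s$. Taking $s=t_0-\kappa V_0/V_2$, we get

$$J_0-\bar J(t_0)\le-2\kappa\langle X^\perp,\Delta\rangle+\left(\frac{(t_0-\kappa)^2}{\xi_0}+\frac{\kappa^2}{V_2}\right)\|\Delta\|^2. \tag{19}$$

**Combining the ends.** The cross terms in (18) and (19) cancel. Thus (17) yields $(1+\phi_1)(J(t_1)-B)\le\Theta\|\Delta\|^2$, where

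$$\Theta=\frac{(t_0-\kappa)^2}{\xi_0}-\frac{\kappa(a/f-\kappa)}{V_2}+\frac{a/f-t_0}{G}.$$

From the definitions,

$$Gt_0=a^2+c+\xi_0,\qquad G\kappa=\frac{T(ag+cf)}{fV_3}=a^2+c+\delta,$$

and $u:=G(a/f-\kappa)=(ab+c\epsilon/g-f\delta)/f$. Therefore

$$G^2\Theta=\frac{(\xi_0-\delta)^2}{\xi_0}-\frac{(V_2+c-1+\delta)u}{V_2}+u+\delta-\xi_0=\frac{\delta^2}{\xi_0}-\Gamma .$$

This is negative by Lemma 1, which proves (14). ∎

*Lemma 1:* There is $t_0\in(0,t_1)$ with $v(t_0)=0$ and $\xi_0>\delta^2/\Gamma$ such that $\eta,\tau,\phi,\dot v,\dot\tau,\dot\phi$ are positive on $[t_0,t_1]$. On this interval,

$$\dot k=t\dot\tau,\qquad t^2\dot\tau=\alpha^2\dot v\,(1+1/\phi),\qquad \eta\dot\phi=\phi\dot\tau. \tag{20}$$

*Proof:* Let $\xi(t_*)=\delta^2/\Gamma$. Then $0<t_*<t_1$ by (4), and $\alpha>0$ on $[t_*,t_1]$, so (15) has a smooth solution there. Equation (15) says $f\alpha\dot v=\eta$, or equivalently $f\dot\beta=\tau$.

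Suppose $v>0$ on $(t_*,t_1]$. Then $\tau=(\xi+(a+ft)\beta)/t^2>\xi/t_1^2$ there, so

$$f\beta(t_*)<\frac{f\epsilon}\nu-\frac{(\gamma-a^2)^2-\delta^4/\Gamma^2}{2Gt_1^2}\le0,$$

where the last step uses (4) and $Gt_1^2=g(\gamma+c)/\nu$. This contradicts $v(t_*)\ge0$. Let $t_0$ be the largest zero of $v$ in $(t_*,t_1)$. On $[t_0,t_1]$ we have $\xi>0$ and $v\ge0$, so $\eta,\tau,\phi,\dot v>0$.

The first identity in (20) follows from $f\dot\beta=\tau$. Differentiating $t^2\eta=\xi+a^2v$ and using $\eta=f\alpha\dot v$ gives $t^2\dot\tau=G+\alpha^2\dot v$. Since $G=\alpha^2\dot v/\phi$, this is the second identity. Finally, $\dot\phi/\phi=-f/\alpha+(\dot\tau+f^2\dot v)/\eta=\dot\tau/\eta$. The positivity of $\dot\tau$ and $\dot\phi$ follows. ∎

*Lemma 2:* For every law in (2) with finite second moments, Markov or not, $\Phi$ is nonincreasing on $(t_0,t_1]$.

*Proof:* For $A\in\{X,Y,W\}$, write $\tilde A=A-\mathbb E[A|Y_t,D_t]$ and $A^\circ=A-\mathbb E[A|X,Y_t,D_t]$. Since $\frac2mI(Y;Y_t|X)=-\log v$, we have

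$$\tfrac2mI(X,Y,W;Y_t,D_t)=J+K-\log v,\qquad \tfrac2mI(Y,W;Y_t,D_t|X)=K-\log v .$$

For this observation, the quadratic form $H_t^TH_t$ in (F1) is $\frac{1-v}vy^2+\frac1\tau(w+kx)^2$ in each coordinate. Using $\dot k=t\dot\tau$ and $k=t\tau-f\beta$, its derivative is

$$t^2\dot\tau x^2-\frac{\dot v}{v^2}y^2-\frac{\dot\tau}{\tau^2}(w-f\beta x)^2 .$$

Applying (F1) without and with conditioning on $X$, we get, for $t_0<t<t_1$,

$$\begin{aligned}\dot J+\dot K&=\frac{\dot v}v+t^2\dot\tau\|\tilde X\|^2-\frac{\dot v}{v^2}\|\tilde Y\|^2-\frac{\dot\tau}{\tau^2}\|\tilde W-f\beta\tilde X\|^2,\\ \dot K&=\frac{\dot v}v-\frac{\dot v}{v^2}\|Y^\circ\|^2-\frac{\dot\tau}{\tau^2}\|W^\circ\|^2 .\end{aligned}$$

The lower bound in (F2) is convex in $\|W^\circ\|^2$. Its tangent at $f^2v\tau/\eta$ gives

$$K\ge\log\frac\eta\tau-\frac{f^2v}\tau+\frac\eta{\tau^2}\|W^\circ\|^2. \tag{21}$$

Let $A_t=\phi Y/v-(1+\phi)\alpha X$. Let $\hat A_t$ be the linear function of $(Y_t,D_t)$ that is its optimal estimate under Gaussian AF, applied coordinatewise. With $\omega=-\phi\dot v/v-\dot\phi\,(\log(\eta/\tau)-f^2v/\tau)$, which does not depend on the law,

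$$\begin{aligned}\frac d{dt}(J-\phi K)&\overset{(a)}\le\omega+t^2\dot\tau\|\tilde X\|^2+\frac{\dot v}{v^2}\Big((1+\phi)\|Y^\circ\|^2-\|\tilde Y\|^2\Big)+\frac{\dot\tau}{\tau^2}\Big(\|W^\circ\|^2-\|\tilde W-f\beta\tilde X\|^2\Big)\\&\overset{(b)}\le\omega+t^2\dot\tau\|\tilde X\|^2+\frac{\dot v}{v^2}\Big((1+\phi)\|\tilde Y-\beta\tilde X\|^2-\|\tilde Y\|^2\Big)\\&\overset{(c)}=\omega+\frac{\dot v}\phi\,\big\|\phi\tilde Y/v-(1+\phi)\alpha\tilde X\big\|^2\\&\overset{(d)}\le\omega+\frac{\dot v}\phi\,\|A_t-\hat A_t\|^2=:L_t(\Sigma).\end{aligned}$$

Step $(a)$ uses (21) and $\eta\dot\phi=\phi\dot\tau$. Steps $(b)$ and $(d)$ hold because conditional expectation minimizes the mean square error; in particular, $\|Y^\circ\|\le\|\tilde Y-\beta\tilde X\|$ and $\|W^\circ\|\le\|\tilde W-f\beta\tilde X\|$. Step $(c)$ uses $\beta=\alpha v$ and the second identity in (20). The function $L_t$ is affine in $\Sigma$ and does not depend on $m$.

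To identify $L_t$, apply the same chain to scalar Gaussian laws. At $\Sigma^*$, the conditional variance of $Y$ given $(X,Y_t,D_t)$ is $(1/v+f^2/\tau)^{-1}=v\tau/\eta$. The coefficient of $X$ in the conditional mean is

$$\frac{v\tau}\eta\left(a-\frac{fk}\tau\right)=\beta,$$

because $a\tau-fk=\alpha\eta$. Hence every step is an equality at $\Sigma^*$.

For nearby Gaussian laws, (F2) is still an equality. The slack in $(a)$ is then a second-order Taylor remainder. The slack in $(b)$ and $(d)$ is quadratic in the change of the regression coefficients, which are smooth in $\Sigma$. So the total slack is $O(|\Sigma-\Sigma^*|^2)$.

The feasible $\Sigma$ form a convex set with nonempty interior. It follows that $L_t$ is the first-order Taylor polynomial of the Gaussian value of $\frac d{dt}(J-\phi K)$, i.e., $L_t=\frac d{dt}(\bar J-\phi\bar K)$. Thus $\dot\Phi\le0$ on $(t_0,t_1)$ for every law, and $\Phi$ is continuous at $t_1$. ∎

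## Appendix B: Proof of Theorem 2

Write one channel use in real form as $Y_i=HX_i+Z_i$ and $D_i=H'X_i+W_i+N_i$, with standard normal noises. Then $|H'x|^2\le\mu|Hx|^2$ for all $x$, and $W_i$ is a function of $Y^{i-1}$. Put $\phi=\mu/(1-\mu)$. Following [9], [10], let $\Omega_i=(Y^{i-1},D_{i+1}^n)$. For any code,

$$\begin{aligned}I(X^n;D^n)-I(X^n;Y^n)&\overset{(a)}=\sum_i\big[I(X^n;D_i|\Omega_i)-I(X^n;Y_i|\Omega_i)\big]\\&\overset{(b)}\le\sum_i\big[I(X_i;H'X_i+N_i|\Omega_i)-I(X_i;Y_i|\Omega_i)\big]\\&\overset{(c)}\le\phi\sum_iI(Z_i;X_i,\Omega_i)\\&\overset{(d)}\le\phi\sum_iI(Z_i;D^n|X^n,Z^{i-1})\\&=\phi\big[h(D^n)-h(N^n)-I(X^n;D^n)\big].\end{aligned}$$

Step $(a)$ telescopes $I(X^n;Y^{i-1},D_i^n)$. Step $(b)$ holds because $\Omega_i$ determines $W_i$ and $N_i$ is independent of $(X^n,\Omega_i)$. Step $(c)$ is Lemma 3 below, applied conditionally on $\Omega_i$. Step $(d)$ holds because $(X_i,\Omega_i)$ is a function of $(X^n,Z^{i-1},D^n)$ and $Z_i$ is independent of $(X^n,Z^{i-1})$.

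Rearranging, and using that $Y^{i-1}$ determines $X_{2i}$,

$$\begin{aligned}I(X^n;D^n)&\le(1-\mu)I(X^n;Y^n)+\mu\,[h(D^n)-h(N^n)]\\&\le\sum_i\big[(1-\mu)I(X_{1i};Y_{2i}|X_{2i})+\mu I(X_{1i},X_{2i};Y_{3i})\big].\end{aligned}$$

Fano's inequality, time sharing, and the conditional Gaussian entropy bound give (7). ∎

*Lemma 3:* Let $X$ take finitely many values and let $Y=HX+Z$, where $Z$ has finite second moments and may depend on $X$ arbitrarily. Then

$$I(X;H'X+N)\le I(X;Y)+\phi\,\mathbb E\big[\mathrm{KL}\big(P_{Z|X}\,\|\,\mathcal N(0,I)\big)\big].$$

*Proof:* For $0<v\le1$, let $Y_v=\sqrt{1-v}\,Y+\sqrt v\,Z'$ with $Z'$ fresh standard normal. Let $O_v=(Y_v,\sqrt v\,H'X+N)$, and let a tilde denote subtraction of the conditional mean given $O_v$. Define $U_v$ by

$$\mathbb E[Y|X,Y_v]=vHX+\sqrt{1-v}\,Y_v+vU_v .$$

The first two terms form the estimator that would be optimal if $Z$ were standard normal given $X$. Its excess mean square error is $v^2\mathbb E|U_v|^2$. By [19], the integral of this excess over the SNR $(1-v)/v\in(0,\infty)$ is twice the relative entropy. Hence

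$$\int_0^1\mathbb E|U_v|^2\,dv=2\,\mathbb E\big[\mathrm{KL}\big(P_{Z|X}\,\|\,\mathcal N(0,I)\big)\big].$$

Subtracting the version of (F1) conditioned on $X$ from the unconditioned one gives

$$\begin{aligned}2\frac d{dv}I(X;O_v)&=\mathbb E|H'\tilde X|^2-v^{-2}\,\mathbb E\big|\mathbb E[Y|X,O_v]-\mathbb E[Y|O_v]\big|^2\\&\le\mu\,\mathbb E|H\tilde X|^2-\mathbb E|H\tilde X+\tilde U_v|^2\\&\le\phi\,\mathbb E|\tilde U_v|^2\le\phi\,\mathbb E|U_v|^2,\end{aligned}$$

where we used $\mu|p|^2-|p+u|^2\le\frac{\mu}{1-\mu}|u|^2$. Now integrate over $v$. At one end, $I(X;O_1)=I(X;H'X+N)$. At the other, $I(X;O_v)\le I(X;Y)+\frac v2\mathbb E|H'X|^2$, which tends to $I(X;Y)$ as $v\to0$. ∎
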